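\documentclass[11pt, a4paper, leqno]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}[definition]{Claim}

\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\sln}{\mathcal L^{\mathrm{s},n}}
\newcommand{\Cn}{C^{(n)}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}[1]{[\![#1]\!]}

\title{A short proof of the Löwenheim-Skolem characterisation of the
smallest $\Pi_n$-strong cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent \textbf{Abstract.} Osinski and Wilson identified the smallest
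$\Pi_n$-strong cardinal as a Löwenheim-Skolem number of sort logic with
arbitrarily long disjunctions and universal quantifiers. We give a simpler
proof of their theorem, including all five of its equivalent conditions. One
application of the Löwenheim-Skolem property yields a transfer principle, from
which we build the required elementary embeddings directly. These embeddings
fix the size of the smallest model of a sentence, and this observation both
determines their critical point and proves the converse.
\end{abstract}

\section{Introduction}

A logic is \emph{class-sized} if it has a proper class of sentences over some
vocabulary. Such a logic need not satisfy any downward Löwenheim-Skolem
theorem, since long existential quantifiers and long conjunctions together can
force a model to be as large as we like. The dual operations behave
differently. Osinski and Wilson \cite[Theorem 23]{OW} added arbitrarily long
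universal quantifiers and disjunctions to the $n$-th level of sort logic, and
proved that the Löwenheim-Skolem number of the resulting logic, for finite
vocabularies, is the smallest $\Pi_n$-strong cardinal.

In this article, we give a simpler proof of this result. Besides basic set
theory, it uses Kunen's inconsistency theorem and the two folklore properties
of sort logic that also serve as the starting point of \cite{OW}. It assumes no
theorem about extenders or about $\Pi_n$-strong cardinals.

Let us give some background. Characterisations of large cardinals by downward
Löwenheim-Skolem properties go back to Magidor's work on supercompactness and
second-order logic \cite{Mag}. Wilson used a class-sized version of
second-order logic to characterise strong cardinals (cf.\ \cite{WilTalk} and
\cite[Theorem 22]{OW}). He also proved that \emph{Weak Vopěnka's Principle} is
equivalent to \emph{Ord is Woodin} \cite{Wil}, and Bagaria and Wilson \cite{BW}
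stratified these principles by the $\Pi_n$-strong cardinals. Characterisations
of the same principles by compactness properties are due to Boney and Osinski
\cite{BO} and to Holy, Lücke, and Müller \cite{HLM}.

The only earlier proof of the theorem known to us is that of \cite{OW}, which
also appears in \cite[Chapter 5]{Osi}. It describes homomorphisms of Wilson's
\emph{$\mathscr P$-structures} by seven groups of axioms, and quotes from
\cite{Wil} that such homomorphisms induce elementary embeddings. It then
stabilises the critical points by a pigeonhole argument, uses that the clause
$j(\kappa) > \lambda$ in the definition of strength is redundant, and obtains
one of its equivalences from a proof in \cite{BW}. We make two changes. First,
we do not axiomatise anything: we take the entire common theory of the small
structures at once. This gives a transfer principle which reduces each step in
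the construction of the embedding to an evident property of $V_\alpha$. Second,
we observe that the embeddings fix the size of the smallest model of a
sentence. As a result, a single lemma serves both directions of the theorem,
and the pigeonhole argument, the redundancy of $j(\kappa) > \lambda$, and the
appeal to \cite{BW} are no longer needed.

Several ingredients are not ours. From \cite{OW} we take the idea of using one
second-order variable for each relation on $V_\kappa$, with restrictions as
witnesses in small models, and the induction on formulas in Lemma
\ref{lem:small}. The model in Lemma \ref{lem:embedding} is the usual term model
of extender theory, for which we follow the outline of \cite[Section 3]{Wil}.
Excluding fixed points by Kunen's theorem is a familiar device, which also lies
behind the redundancy just mentioned (cf.\ \cite[Proposition 23.15 and Exercise
26.7(b)]{Kan}).

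Section \ref{sec:prelim} contains the definitions and the facts we quote. In
Section \ref{sec:main} we state the theorem, prove three lemmas, and derive the
theorem from them.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC and fix a natural number $n \geq 1$. The notation
$j \colon V \to M$ always stands for an elementary embedding into a transitive
class. We write $\Cn$ for the class of all $\alpha$ with
$V_\alpha \prec_{\Sigma_n} V$. It is a club class of uncountable cardinals and
is $\Pi_n$ definable without parameters (cf.\ \cite[Section 1]{Bag}).

\subsection{Logics}

Vocabularies have finitely many sorts and any number of finitary relation,
function, and constant symbols. Väänänen's \emph{sort logic} \cite{Vaa} adds to
second-order logic $\cL^2$ quantifiers ranging over relations on new, auxiliary
sorts. Its level with $n$ alternations of these quantifiers is denoted by
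$\sln$ (cf.\ \cite[Section 1.2.4]{Osi}). The formulas of $\sln$ are finite and
include those of $\cL^2$. Beyond this, we use only the following.

\begin{fact}[Folklore, cf.\ {\cite[Corollaries 1.2.17 and 1.2.21]{Osi}}]
\label{fact:sort}\leavevmode
\begin{enumerate}
\item[(1)] Some sentence $\Phi^{(n)}$ of $\sln$ has as its models exactly the
isomorphic copies of the structures $(V_\alpha, \in)$ with $\alpha \in \Cn$.
\item[(2)] If $\beta \in \Cn$, then $\sln$-satisfaction is absolute between
$V_\beta$ and $V$ for vocabularies, structures, and sentences in $V_\beta$.
\end{enumerate}
\end{fact}

Item (2) extends to formulas, by naming the values of their finitely many free
variables.

\begin{definition}[Osinski \& Wilson \cite{OW}]
The formulas of $\sln(\vee^\infty, \forall^\infty)$ are generated from those of
$\sln$ by forming
\begin{itemize}
\item $\bigvee \Psi$ and $\forall W \chi$, for arbitrary sets $\Psi$ and $W$;
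\item $\bigwedge \Psi$ and $\exists W \chi$, for finite sets $\Psi$ and $W$.
\end{itemize}
Here $\chi$ and the members of $\Psi$ are formulas already generated, and $W$
consists of first- or second-order variables. These operations have their usual
meaning.
\end{definition}

From now on, $\cL$ abbreviates $\sln(\vee^\infty, \forall^\infty)$. We code a
variable as an arbitrary index tagged with its type, that is, with a sort or a
finite tuple of sorts. Two assignments are \emph{$W$-variants} of each other if
they agree outside $W$.

\subsection{Properties of logics}

Let $\kappa$ and $\nu$ be infinite cardinals. Following \cite{OW}, we call
$\kappa$ \emph{an $\LS^\nu$ number of $\cL$} if, over vocabularies with fewer
than $\nu$ symbols, every $\cL$-sentence that has a model has one of size
$< \kappa$. The least such $\kappa$, if there is any, is $\LS^\nu(\cL)$. Note
that every $\LS^\nu$ number is an $\LS^\omega$ number.

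\subsection{Large cardinal notions}

Given a class $A$, a cardinal $\kappa$ is \emph{$A$-strong} if for each ordinal
$\gamma$ some $j \colon V \to M$ satisfies
\[
\crit(j) = \kappa, \qquad j(\kappa) > \gamma, \qquad V_\gamma \subseteq M,
\qquad j(A \cap V_\kappa) \cap V_\gamma = A \cap V_\gamma.
\]
By a \emph{$\Pi_n$ class} we mean a class defined by a $\Pi_n$ formula without
parameters. The cardinal $\kappa$ is \emph{$\Pi_n$-strong} if for each $\Pi_n$
class $A$ and each $\gamma$, some $j \colon V \to M$ satisfies the first three
conditions above and $A \cap V_\gamma \subseteq A^M$ (cf.\ \cite{BW, OW}).

\begin{fact}[Kunen \cite{Kun}, cf.\ {\cite[Corollary 23.14]{Kan}}]
\label{fact:Kunen}
For every ordinal $\mu$, the only elementary embedding
$V_{\mu+2} \to V_{\mu+2}$ is the identity.
\end{fact}

\section{\texorpdfstring{$\Pi_n$}{Pi-n}-strong cardinals and Löwenheim-Skolem
properties}\label{sec:main}

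\subsection{Statement of the main result}

\begin{theorem}[Osinski \& Wilson {\cite[Theorem 23]{OW}}]\label{thm:main}
Let $n \geq 1$ and $\cL = \sln(\vee^\infty, \forall^\infty)$. For an infinite
cardinal $\kappa$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $\kappa$ is the least $\Pi_n$-strong cardinal.
\item[(2)] $\kappa$ is the least cardinal that is $A$-strong for $A = \Cn$
(briefly, \emph{$\Cn$-strong}).
\item[(3)] $\kappa = \LS^\omega(\cL)$.
\item[(4)] $\kappa$ is the least $\nu$ that is an $\LS^\nu$ number of $\cL$.
\item[(5)] $\kappa$ is the least $\nu$ with $\nu = \LS^\nu(\cL)$.
\end{enumerate}
\end{theorem}

By \cite{BW}, Weak Vopěnka's Principle holds iff there is a $\Pi_n$-strong
cardinal for each $n$. As noted in \cite{OW}, the theorem therefore makes it
equivalent to the existence of $\LS^\omega(\sln(\vee^\infty, \forall^\infty))$
for each $n$.

\subsection{Proof of the main theorem}

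\subsubsection{Embeddings from a transfer principle}

Below, each relation comes with a specified finite positive arity.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\kappa$ be an $\LS^\omega$ number of $\cL$ and let $\lambda \in \Cn$. Then
we can assign to each relation $R$ on $V_\kappa$ a relation $R^*$ on
$V_\lambda$ of the same arity so that, for all second-order formulas
$\theta(X_1, \dots, X_m)$ over $\{\in\}$ and all $R_1, \dots, R_m$ of matching
arities, if
\[
V_\alpha \models \theta(R_1 {\upharpoonright} V_\alpha, \dots,
R_m {\upharpoonright} V_\alpha) \quad \text{for all } \alpha \in \Cn \cap \kappa,
\]
then $V_\lambda \models \theta(R_1^*, \dots, R_m^*)$.
\begin{proof}
Let $W$ consist of one second-order variable $X_R$ for each relation $R$ on
$V_\kappa$. Let $T$ be the set of all formulas
$\theta(X_{R_1}, \dots, X_{R_m})$ for which the displayed hypothesis holds,
with bound variables taken from a fixed countable supply. Consider the
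$\cL$-sentence
\[
\Phi^{(n)} \wedge \forall W \bigvee_{\theta \in T} \neg \theta
\]
over $\{\in\}$. A model of size $< \kappa$ would be isomorphic to $V_\alpha$
for some $\alpha \in \Cn \cap \kappa$. This is impossible, because the
assignment $X_R \mapsto R {\upharpoonright} V_\alpha$ satisfies $T$ in
$V_\alpha$. So the sentence has no model at all. As
$V_\lambda \models \Phi^{(n)}$, some assignment $X_R \mapsto R^*$ satisfies $T$
in $V_\lambda$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:embedding}
Let $\kappa$ be an $\LS^\omega$ number of $\cL$ and let $\lambda \in \Cn$. Then
there is $j \colon V \to M$ such that $j(\kappa) \geq \lambda$,
$V_\lambda \subseteq M$, and for every $\Pi_n$ class $A$,
\[
A \cap V_\lambda = j(A \cap V_\kappa) \cap V_\lambda = A^M \cap V_\lambda.
\]
\begin{proof}
Fix $R \mapsto R^*$ as in Lemma \ref{lem:transfer}. To \emph{transfer} a
formula is to apply that lemma to it, with its free first-order variables
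universally quantified. Throughout, $\alpha$ ranges over $\Cn \cap \kappa$.
Note that $V_\kappa$ and the $V_\alpha$ are transitive and closed under forming
tuples.

For a first-order formula $\varphi(v_1, \dots, v_k)$ of set theory, where
$k \geq 1$, and functions $f_1, \dots, f_k$ with domain $V_\kappa$, put
\[
\rel{\varphi(f_1, \dots, f_k)} = \{(x_1, \dots, x_k) \in V_\kappa^k \colon
V \models \varphi(f_1(x_1), \dots, f_k(x_k))\}.
\]
Let $N$ be the class of pairs $(f,a)$ with $f \colon V_\kappa \to V$ and
$a \in V_\lambda$. Interpret the symbols $\in$ and $=$ in $N$ by the relations
\[
(f,a) \mathrel{E} (g,b) \text{ iff } \rel{f \in g}^*(a,b), \qquad
(f,a) \sim (g,b) \text{ iff } \rel{f = g}^*(a,b).
\]

\medskip\noindent\emph{\L o\'s's Theorem.} We show by induction on $\varphi$
that
\[
N \models \varphi((f_1,a_1), \dots, (f_k,a_k)) \quad \text{iff} \quad
\rel{\varphi(\vec f\,)}^*(a_1, \dots, a_k).
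\]
Write $R = \rel{\varphi(\vec f\,)}$. If $\varphi$ is $v_i \in v_l$, transfer
$R(\vec x) \leftrightarrow \rel{f_i \in f_l}(x_i, x_l)$, and likewise for
equality. For a negation or a conjunction, transfer the statement that $R$ is
the corresponding complement or intersection. If $\varphi$ is
$\exists v\, \psi$, then for every $g$ we can transfer
\[
\bigl(\exists y\, \rel{\psi(\vec f, g)}(\vec x, y)\bigr) \rightarrow R(\vec x),
\]
which gives the direction from left to right. For the other direction, choose
$g$ so that $\psi(f_1(x_1), \dots, f_k(x_k), g(\langle \vec x \rangle))$ holds
whenever $R(\vec x)$ does. For this $g$ the converse implication holds in each
$V_\alpha$, with witness $y = \langle \vec x \rangle$, and so it transfers too.

Let $c_u$ be the constant function on $V_\kappa$ with value $u$. The relation
$\rel{\varphi(c_{u_1}, \dots, c_{u_k})}$ is full if $\varphi(\vec u)$ is true
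and empty otherwise, and both properties transfer. Hence
$u \mapsto (c_u, \emptyset)$ preserves all formulas. In particular, $N$
satisfies the axioms of equality and extensionality, and we can form the
quotient $N/{\sim}$ by Scott's trick.

\medskip\noindent\emph{The quotient is set-like and well-founded.} Fix $(g,b)$
and let $Z = \{\emptyset\} \cup \bigcup \ran(g)$. Given $f$, let
$f' \colon V_\kappa \to Z$ agree with $f$ wherever $f$ takes a value in $Z$.
Transferring $\rel{f \in g}(x,y) \rightarrow \rel{f = f'}(x,x)$ shows that
$(f,a) \mathrel{E} (g,b)$ implies $(f,a) \sim (f',a)$. There is only a set of
such pairs $(f',a)$, so the quotient is set-like.

Suppose that $(f_{i+1}, a_{i+1}) \mathrel{E} (f_i, a_i)$ for all $i < \omega$.
The binary relation
\[
Q = \{(\langle i+1, x \rangle, \langle i, y \rangle) \colon
i < \omega,\ x, y \in V_\kappa,\ f_{i+1}(x) \in f_i(y)\}
\]
is well-founded, as $\langle i, x \rangle \mapsto f_i(x)$ maps it into $\in$.
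Well-foundedness is a second-order property inherited by restrictions, so $Q^*$
is well-founded. But for each $i$, transferring
$\rel{f_{i+1} \in f_i}(x,y) \rightarrow
Q(\langle i+1, x \rangle, \langle i, y \rangle)$ gives
$Q^*(\langle i+1, a_{i+1} \rangle, \langle i, a_i \rangle)$, a contradiction.

Let $M$ be the transitive collapse of $N/{\sim}$, and let $[f,a] \in M$ be the
image of $(f,a)$. Then $j(u) = [c_u, \emptyset]$ defines an elementary
embedding $j \colon V \to M$.

\medskip\noindent\emph{Agreement below $\lambda$.} Let $\id$ be the identity on
$V_\kappa$. Since each $V_\alpha$ is transitive, for every $f$ we can transfer
\[
\rel{f \in \id}(x,y) \leftrightarrow \exists z \in y\, \rel{f = \id}(x,z).
\]
Thus $[\id, a] = \{[\id, b] \colon b \in a\}$, and $\in$-induction gives
$[\id, a] = a$ for all $a \in V_\lambda$.

Now let $A$ be defined by the $\Pi_n$ formula $\chi$. Since each $\alpha$ is in
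$\Cn$, we can transfer
\[
\rel{\id \in c_{A \cap V_\kappa}}(x,y) \leftrightarrow \chi(x).
\]
So for $a \in V_\lambda$, we have $a = [\id, a] \in j(A \cap V_\kappa)$ iff
$V_\lambda \models \chi(a)$. As $\lambda \in \Cn$, the latter means $a \in A$.
This is the first equation of the lemma. For $A = V$ it says
$V_\lambda \subseteq j(V_\kappa)$, whence $V_\lambda \subseteq M$ and
$j(\kappa) \geq \lambda$. The second equation follows, because
$j(A \cap V_\kappa) = A^M \cap j(V_\kappa)$ by elementarity.
\end{proof}
\end{lemma}

\subsubsection{Sizes of smallest models as fixed points}

The next lemma makes no assumption on the image of the critical point. This is
what allows us to use it in both directions of the theorem.

\begin{lemma}\label{lem:small}
Let $j \colon V \to M$ have critical point $\delta$, and let $\beta > \delta$
satisfy $V_\beta \subseteq M$ and $\beta \in \Cn \cap (\Cn)^M$. If an
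$\cL$-sentence $\varphi$ over a vocabulary $\tau$ of size $< \delta$ has a
model of size $< \beta$, then it has a model of size $< \delta$.
\begin{proof}
After renaming, $\tau \in V_\delta$, so $j$ fixes $\tau$ and its members. Let
$\mu < \beta$ be the least size of a model of $\varphi$, and take a model $\cA$
with universe $\mu$. Then $\cA$ and all relations on $\mu$ lie in
$V_\beta \subseteq M$. We will show that $j(\mu) = \mu$.

Let $S$ be the set of variables in $\varphi$ whose sorts belong to $\tau$. For
$x \in S$, the variables $x$ and $j(x)$ have the same type. So any assignment
$f$ for $\cA$ with domain $j(S)$ induces an assignment $f \circ j$ with domain
$S$. As in \cite{OW}, we show for all subformulas $\psi$ of $\varphi$ and all
such $f \in M$ that
\begin{equation*}\tag{$\dagger$}
\cA \models \psi[f \circ j] \quad \text{implies} \quad
M \models \text{``}\cA \models j(\psi)[f]\text{''}.
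\end{equation*}
We use induction on $\psi$, treating the formulas of $\sln$ as atomic.
\begin{itemize}
\item Let $\psi \in \sln$. Renaming its finitely many variables and auxiliary
sorts gives a formula $\psi_0 \in V_\delta$. Since $j(\psi_0) = \psi_0$, also
$j(\psi)$ is a renaming of $\psi_0$, with $j(x)$ in the role of $x$. Thus the
two sides of $(\dagger)$ assert, in $V$ and in $M$ respectively, that $\psi_0$
holds in $\cA$ of the same tuple of values. By Fact \ref{fact:sort}(2), applied
in $V$ and in $M$, both agree with $V_\beta = V_\beta^M$ about this.
\item Let $\psi = \bigvee \Psi$. Apply the induction hypothesis to a true
disjunct $\chi$, and note that $j(\chi) \in j(\Psi)$.
\item Let $\psi = \bigwedge \Psi$ with $\Psi$ finite. Apply the induction
hypothesis to each conjunct, and note that
$j(\Psi) = \{j(\chi) \colon \chi \in \Psi\}$.
\item Let $\psi = \forall W \chi$. If $g \in M$ is a $j(W)$-variant of $f$,
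then $g \circ j$ is a $W$-variant of $f \circ j$ and so satisfies $\chi$. Apply
the induction hypothesis to $g$.
\item Let $\psi = \exists W \chi$ with $W$ finite, and let the $W$-variant $h$
of $f \circ j$ satisfy $\chi$. Obtain $g$ from $f$ by setting $g(j(x)) = h(x)$
for $x \in W$. These finitely many values lie in $M$, so $g \in M$. Moreover,
$g$ is a $j(W)$-variant of $f$ with $g \circ j = h$. Apply the induction
hypothesis to $g$.
\end{itemize}
By $(\dagger)$, $M$ regards $\cA$ as a model of $j(\varphi)$. By elementarity,
the least size of such a model in $M$ is $j(\mu)$. Hence $j(\mu) \leq \mu$, and
so $j(\mu) = \mu$. Since $V_{\mu+2} \subseteq M$, the map $j$ restricts to an
elementary embedding $V_{\mu+2} \to V_{\mu+2}$. By Fact \ref{fact:Kunen} this
restriction is the identity, and therefore $\mu < \delta$.
\end{proof}
\end{lemma}

\subsubsection{Main proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
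We apply Lemma \ref{lem:small} twice.

\begin{claim}\label{cl:down}
If $\kappa$ is $\Pi_n$-strong or $\Cn$-strong, then it is an $\LS^\kappa$
number of $\cL$.
\end{claim}

Let $\varphi$ be a satisfiable sentence over a vocabulary of size $< \kappa$.
Pick $\beta \in \Cn$ above both $\kappa$ and the size of some model of
$\varphi$. Either hypothesis, applied to $A = \Cn$ and $\gamma = \beta + 1$,
gives $j \colon V \to M$ with $\crit(j) = \kappa$, $V_\beta \subseteq M$, and
$\beta \in (\Cn)^M$. (In the second case, use that
$j(\Cn \cap V_\kappa) \subseteq (\Cn)^M$.) By Lemma \ref{lem:small}, $\varphi$
has a model of size $< \kappa$.

\begin{claim}\label{cl:up}
If $\kappa = \LS^\omega(\cL)$, then $\kappa$ is both $\Pi_n$-strong and
$\Cn$-strong.
\end{claim}

Given $\gamma$, pick $\beta < \lambda$ in $\Cn$ above $\kappa$ and $\gamma$,
and take $j \colon V \to M$ from Lemma \ref{lem:embedding}. As
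$j(\kappa) \geq \lambda > \kappa$, it has a critical point
$\delta \leq \kappa$. As $\Cn$ is a $\Pi_n$ class, $\beta \in (\Cn)^M$. Every
satisfiable sentence over a finite vocabulary has a model of size
$< \kappa < \beta$, and hence one of size $< \delta$ by Lemma \ref{lem:small}.
So $\delta$ is an $\LS^\omega$ number, and $\delta = \kappa$ by minimality.
Thus $j$ witnesses both kinds of strength of $\kappa$ for $\gamma$.

\medskip

Each of (1)--(5) says that $\kappa$ is the least cardinal with a certain
property. A cardinal with any of these five properties is an $\LS^\omega$
number, by Claim \ref{cl:down} in the first two cases and by definition in the
others. So it suffices to see that $\kappa = \LS^\omega(\cL)$, if it exists,
has all five. It has the first two by Claim \ref{cl:up}, the third by
definition, and then the fourth by Claim \ref{cl:down}. It has the fifth
because no smaller cardinal is even an $\LS^\omega$ number.
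\end{proof}

\end{document}
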